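# Kawamata's relative freeness theorem: a counterexample and a short proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of [K] consists of a general criterion for global generation and its applications in dimension at most four. I cannot prove it as stated, because **the general criterion is false**. This paper gives an explicit three-dimensional counterexample, a short proof of a corrected criterion, and complete proofs of both applications at their original strength.

## 1. Results

We work over $\mathbb C$. Let $f:Y\to X$ be a surjective morphism of smooth projective varieties, smooth outside a simple normal crossing (snc) divisor $B\subset X$. As in [K], the fibres need not be connected. Let $n=\dim X$, let $x\in X$, let $L$ be a nef and big line bundle, and put $\mathcal F=R^qf_*\omega_Y$. Kawamata's hypothesis is:

> **(K)** For every effective $\mathbb Q$-divisor $D_0$ with $(X,D_0)$ klt, there is an effective $\mathbb Q$-divisor $D\equiv\lambda L$, $0<\lambda<1$, such that $(X,D_0+D)$ is lc at $x$ and has $\{x\}$ as an lc centre.

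Theorem 1.7 of [K] asserts that (K) makes $\mathcal F\otimes L$ globally generated at $x$. It deduces Conjecture 1.4 of [K] for $n\le3$ and Conjecture 1.3 for $n=4$.

**Theorem A.** *There is an example with $n=3$ and $q=0$ in which (K) holds but $\mathcal F\otimes L$ is not globally generated at $x$.*

The repair is to treat several divisors $D_0$ at once. A *boundary* will mean a $\mathbb Q$-divisor supported on $B$ with coefficients in $[0,1)$.

> **(K′)** For every nonempty finite family of boundaries $A_k$, there is an effective $\mathbb Q$-divisor $D$ with $L-D$ nef and big, such that no pair $(X,A_k+D)$ is klt at $x$, and at least one is klt on a punctured neighbourhood of $x$.

**Theorem B.** *If (K′) holds, then $\mathcal F\otimes L$ is globally generated at $x$, for every $q\ge 0$.*

**Theorem C.** *Condition (K′) holds in each of the following cases, where $Z$ ranges over the subvarieties through $x$ and $d=\dim Z$.*

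* *(a) $n\le3$, $L^n>n^n$, and $L^d\cdot Z\ge n^d$.*
* *(b) $n=4$, $L^4\ge512$, and $L^d\cdot Z\ge4^d$.*
* *(c) (K) holds, $L$ is ample, and $x$ lies on at most one component of $B$.*

Case (b) includes $L=mH$ with $H$ ample and either $m\ge5$, or $m=4$ and $H^4\ge2$. So (a) and (b) recover both applications in [K].

**Previous work and credit.** Kollár [Ko86] proved the relative conjecture for very ample polarizations. The absolute results in dimensions two to four are due to Reider, Ein–Lazarsfeld, Fujita, Helmke [H] and Kawamata [K97]. The later treatments of [K] that I recall are L. Wu's, by multiplier subsheaves of Hodge modules, and Shentu–Zhao's, by $L^2$ methods. I could not consult the literature, and I do not know whether the error has been noticed before.

The eigenbasis in §3 is Kawamata's idea, and the multiplier subsheaf viewpoint appears in Wu's work. Section 5 adapts the deficit of Ein and Helmke, together with fixed-part and surface estimates of the kind used by Kawamata, Helmke, Ye–Zhu and Ghidelli–Lacini.

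What is new, to my knowledge, is the counterexample, condition (K′), and its verification. The proof of Theorem B needs no parabolic filtration, Hodge metric or parabolic base change formula. No result of [K] is used.

## 2. Quoted results

Besides standard facts on toric varieties, resolutions and multiplier ideals [L], we use the following. Theorem B needs only (Q1)–(Q3), and Theorem A only (Q4).

**(Q1) Kollár vanishing** [Ko86; Ko95, Ch. 10]. If $h:T\to V$ is a surjection of smooth projective varieties and $M$ is a nef and big line bundle, then $H^p(V,R^qh_*\omega_T\otimes M)=0$ for $p>0$.

**(Q2) Canonical extensions** [K81; Ko86, II]. If the cohomology of the fibres of $f$ has unipotent local monodromy along $B$, then $R^qf_*\omega_{Y/X}$ is the canonical extension of a Hodge bundle. In particular it is locally free. Its pullback by a generically finite surjection $V\to X$, with $V$ smooth projective and the preimage of $B$ snc, is the corresponding sheaf of a smooth model of the pulled-back family.

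**(Q3) Coverings** [K81; KMM, §1-1]. Given an snc divisor on a smooth projective $V$ and an integer $m$, there is a smooth finite Galois cover $\tau:V'\to V$ with ramification index $m$ along it. The total branch divisor is snc, and its other components are general very ample divisors. If $M$ is a $\mathbb Q$-divisor with $\tau^*M$ integral, then $\omega_V(\lceil M\rceil)$ is the invariant summand of $\tau_*\omega_{V'}(\tau^*M)$.

**(Q4) Summation** (Mustață, Takagi, Jow–Miller [JM]). On a smooth variety, for $\Delta\ge0$,
$$\mathcal J\big(\Delta,(h_1,\dots,h_r)^c\big)=\sum_{c_i\ge0,\ \sum c_i=c}\mathcal J\Big(\Delta+\sum c_i\operatorname{div}h_i\Big).$$
Consequently, if $(\Delta,(h_1,\dots,h_r)^c)$ is lc at $x$, then so is some $\Delta+\sum c_i\operatorname{div}h_i$ with $\sum c_i=c$. To see this, scale everything by $1-\varepsilon$ and pass to a convergent subsequence of the $(c_i)$.

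**(Q5) Minimal centres** [K97; K98; FH]. If $(X,\Delta)$ is lc but not klt at $x$, there is a smallest lc centre $W$ through $x$. It is normal with rational singularities at $x$. If $\dim W=2$, $G\ge0$, and $(X,\Delta+G)$ is lc at $x$, then $(W,G|_W)$ is lc at $x$. The last statement is subadjunction: adding $G$ adds $G|_W$ to the discriminant, which is effective.

**(Q6) Nakamaye's theorem** [L, §10.3]. If $L^{\dim Z}\cdot Z>0$ for every subvariety $Z\ni x$, there is an effective $\mathbb Q$-divisor $E$ missing $x$ with $L-E$ ample.

## 3. Proof of Theorem B

**Proposition 1.** *There are a local analytic basis $s_1,\dots,s_r$ of $\mathcal F$ at $x$ and boundaries $A_1,\dots,A_r$ with the following property. For every effective $\mathbb Q$-divisor $D$ with $L-D$ nef and big, some coherent subsheaf $\mathcal F_D\subset\mathcal F$ satisfies*
$$H^1(X,\mathcal F_D\otimes L)=0,\qquad \mathcal F_D=\bigoplus_k\mathcal J(A_k+D)\,s_k\quad\text{near }x.$$

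*Proof.* By the monodromy theorem and (Q3), there is a Galois cover $\pi:X'\to X$, with group $\Gamma$, that makes the local monodromies unipotent. Choose its additional branch divisors to miss $x$. Let $f':Y'\to X'$ be an equivariant smooth model of the pulled-back family, and let $\mathcal E=R^qf'_*\omega_{Y'/X'}$. For any $D\ge0$ put
$$\mathcal F_D=\big(\pi_*(\omega_{X'}\otimes\mathcal E\otimes\mathcal J(\pi^*D))\big)^\Gamma .$$
The map $p:Y'\to Y$ satisfies $(p_*\omega_{Y'})^\Gamma=\omega_Y$ and $R^{>0}p_*\omega_{Y'}=0$. Hence $\mathcal F_D\subset\mathcal F_0=\mathcal F$.

*Vanishing.* Let $\nu:V\to X'$ be a log resolution of $\pi^*(B+D)$ and put $M=\nu^*\pi^*(L-D)$. By local vanishing and the projection formula, $H^1(X,\mathcal F_D\otimes L)$ is a summand of $H^1(V,\omega_V(\lceil M\rceil)\otimes\nu^*\mathcal E)$. Apply (Q3) to the total transform of $B+D$ so that $\tau^*M$ is integral. The last group is then a summand of $H^1(V',\omega_{V'}(\tau^*M)\otimes\tau^*\nu^*\mathcal E)$, which is zero by (Q2) and (Q1).

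*Local form.* Near a point over $x$, the cover is $z_i=w_i^{m_i}$. The stabilizer is abelian, so $\mathcal E$ has a local basis of eigenvectors $e_k$. Choose $0\le\alpha_{ki}<m_i$ such that
$$s_k=w^{-\alpha_k}e_k\otimes\pi^*(dz_1\wedge\dots\wedge dz_n)$$
is invariant, and put $A_k=\sum_i(\alpha_{ki}/m_i)\{z_i=0\}$.

The invariant meromorphic sections are the sums $\sum h_ks_k$ with $h_k$ meromorphic on $X$. Write $D=\frac1N\operatorname{div}h$ locally. By the analytic description of multiplier ideals and change of variables, such a sum lies in $\mathcal F_D$ exactly when every function
$$|h_k|^2\,|h|^{-2/N}\prod_i|z_i|^{-2\alpha_{ki}/m_i}$$
is locally integrable. This says that $h_k\in\mathcal J(A_k+D)$. The case $D=0$ shows that the $s_k$ form a basis of $\mathcal F$. ∎

*Proof of Theorem B.* Trivialize $L$ near $x$. Let $\phi$ be a nonzero linear form on the fibre $\mathcal F\otimes\kappa(x)$. It suffices to find a global section on which $\phi$ is nonzero.

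Apply (K′) to the $A_k$ with $\phi(s_k)\ne0$. We obtain $D$ and one such index $j$ with $\mathcal O/\mathcal J(A_j+D)$ locally supported at $x$. The class of $s_j$ therefore extends by zero to a global section of $(\mathcal F/\mathcal F_D)\otimes L$. By Proposition 1 it lifts to some $\sigma\in H^0(X,\mathcal F\otimes L)$, and
$$\sigma-s_j\in\bigoplus_k\mathcal J(A_k+D)\,s_k\quad\text{near }x.\tag{1}$$
For each $k$, either $\phi(s_k)=0$ or $\mathcal J(A_k+D)\subset\mathfrak m_x$. Thus $\phi(\sigma)=\phi(s_j)\ne0$. ∎

**The gap in [K].** The last sentence of §5 of [K] concludes that the lifted section has value $s_j(x)$. The lifting gives only the congruence (1). If $(X,A_k+D)$ is klt at $x$, this says nothing about the coefficient of $s_k(x)$. The sections obtained for different $j$ can therefore have linearly dependent values, as happens in the next example.

## 4. Proof of Theorem A

### Construction

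Consider the affine map of order three given by
$$g(y)=(2-y_2,\ 1+y_1-y_2),\qquad g^2(y)=(1-y_1+y_2,\ 2-y_1).$$
Its fixed point is $(1,1)$. Let $\rho(y)$ be the least of the six coordinates of $y,g(y),g^2(y)$. On $[0,1]^2$ we have $\rho(y)=\min(y_1,y_2)$. The set $P=\{\rho\ge0\}$ is the hexagon with vertices $(0,0),(1,0),(2,1),(2,2),(1,2),(0,1)$. Put
$$Q=\{(y,w):y\in P,\ 0\le w\le1+5\rho(y)\}.$$
This is the convex hull of $P\times[0,1]$ and $(1,1,6)$.

Let $(T,L_T)$ be the polarized toric threefold of $Q$. Thus $H^0(NL_T)$ has basis $z_1^{y_1}z_2^{y_2}t^w$, for $(y,w)\in NQ\cap\mathbb Z^3$. With $\zeta=e^{2\pi i/3}$, define an automorphism $\gamma$ of order three of the section ring by
$$\gamma(z^yt^w)=\zeta^w z^{Ng(y/N)}t^w\qquad\text{in degree }N.$$

Put $\bar X=T/\langle\gamma\rangle$. The only faces of $Q$ stable under $g\times\mathrm{id}$ are $Q$, its base and its apex. So at every fixed point of $\gamma$, one of the invariant degree one sections $z_1z_2$ and $z_1z_2t^6$ is nonzero. Hence $L_T$ descends to an ample line bundle $\bar L$ on $\bar X$.

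The edge $\{(0,0)\}\times[0,1]$ gives a chart $\operatorname{Spec}\mathbb C[z_1,z_2,t^{\pm1}]$ of $T$, on which the monomial $1$ trivializes $L_T$. The point $(z_1,z_2,t)=(0,0,1)$ has a free orbit, because $g$ moves this edge. Let $x$ be its image in $\bar X$. Then $z_1$, $z_2$ and $z_3=t-1$ are étale coordinates at $x$.

The facets $y_1=0$ and $y_2=0$ lie in different $g$-orbits. They therefore give two distinct prime divisors $B_1,B_2$ on $\bar X$, which are smooth and transversal at $x$.

Let $T'\to T$ be the toric cover defined by the larger character lattice $(\frac15\mathbb Z)^2\times\mathbb Z$. The same formula defines $\gamma$ on $T'$. Near $x$, the finite map $T'/\langle\gamma\rangle\to\bar X$ extracts fifth roots of $z_1$ and $z_2$.

Choose a divisor on $\bar X$ that contains the singular and branch loci and equals $B_1+B_2$ near $x$. Take a projective log resolution $X\to\bar X$ that is an isomorphism over the snc locus. Let $B$ be the preimage of the chosen divisor and $L$ the pullback of $\bar L$. Let $Y$ be a resolution of the normalization of $X$ in the function field of $T'/\langle\gamma\rangle$, isomorphic over the smooth locus.

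Then $L$ is nef and big, $B$ is snc, and $f:Y\to X$ is étale outside $B$.

### Global generation fails

The form $\Omega=\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge\frac{dt}t$ is $\gamma$-invariant, since the linear part of $g$ has determinant one. A section of $\omega_Y\otimes f^*L$ pulls back to an invariant section of $\omega_{T'}\otimes L_T$, because $T'\dashrightarrow Y$ is defined in codimension one. It therefore has the form
$$\sigma=\sum c_{y,w}\,z^yt^w\,\Omega,\qquad c_{g(y),w}=\zeta^wc_{y,w},$$
where $(y,w)$ runs over the points of $(\frac15\mathbb Z)^2\times\mathbb Z$ in the interior of $Q$.

Near $x$, the sheaf $f_*\omega_Y\otimes L$ has basis $z^y\Omega$ with $y\in\{\frac15,\frac25,\dots,1\}^2$. The $y$-coordinate of $\sigma(x)$ in this basis is $\sum_wc_{y,w}$.

Take $u=(\frac15,1)$, so that $g(u)=(1,\frac15)$. At both points $1+5\rho=2$, so only $w=1$ occurs. Thus for every global section, the $g(u)$-coordinate of $\sigma(x)$ is $\zeta$ times its $u$-coordinate. **Evaluation at $x$ is not surjective.**

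### Condition (K) holds

Let $(X,D_0)$ be klt. Working in the étale coordinates, put
$$\Pi=\Big\{a\in\mathbb R_{\ge0}^3:\ D_0+\sum a_i\operatorname{div}z_i\text{ is lc at }x\Big\}.$$
A log resolution shows that $\Pi$ is cut out of the orthant by finitely many rational linear inequalities with nonnegative coefficients. It lies in $[0,1]^3$ and contains all small $a\ge0$.

**Step 1: a point of $\Pi$.** Choose $y$ maximizing $y_1y_2$ on the projection of $\Pi$ to the first two coordinates. It is a vertex or the point where an edge is tangent to a hyperbola, so it is rational. Also $y\in(0,1]^2$. Choose $h$ maximal with $a=(y,h)\in\Pi$.

Put $e=2$ if $y=(1,1)$, and $e=0$ otherwise. In both cases
$$h+2e<1+5\rho(y).\tag{2}$$

**Step 2: a supporting form.** There is a linear form $v$ with positive coefficients, maximized on $\Pi$ at $a$, such that
$$v(g^i(y),e)>v(a)\qquad(i=1,2).\tag{3}$$

Indeed, $v_0=(y_2,y_1,0)$ is maximized at $a$ by the choice of $y$. By maximality of $h$, so is one of the defining forms $v_1$ of $\Pi$ with positive third coefficient. Take $v=v_0+\eta v_1$ with $\eta>0$.

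If $y=(1,1)$, then (3) holds because $e>h$. Otherwise
$$v_0(g(y)-y,0)=(y_1-y_2)^2+(y_1+2y_2)(1-y_2)>0.$$
The same identity holds for $g^2$ with $y_1,y_2$ interchanged. So (3) holds for small $\eta$.

**Step 3: the divisor.** Fix a rational $\lambda<1$ close to $1$, and put $a^{(i)}=(\lambda g^i(y/\lambda),e)$ for $i=1,2$. By (2), (3) and continuity,
$$y/\lambda\in P,\qquad h+2e<\lambda\big(1+5\rho(y/\lambda)\big),\qquad v(a^{(i)})>v(a).$$
For large divisible $N$, set
$$s=z_1^{Ny_1}z_2^{Ny_2}(t-1)^{Nh}(t^2+t+1)^{Ne}.$$
Then $s,ts,t^2s$ are sections of $N\lambda L_T$. Their traces
$$t^j\big(s+\zeta^j\gamma s+\zeta^{2j}\gamma^2s\big),\qquad j=0,1,2,$$
are sections of $N\lambda L$ on $X$. At $x$ they generate the same ideal as $s,\gamma s,\gamma^2s$. In the three coordinates $z_1,z_2,z_3$, this is the monomial ideal
$$\mathfrak b=\big(z^{Na},\,z^{Na^{(1)}},\,z^{Na^{(2)}}\big).$$

Since $a\in\Pi$, the pair $(D_0,\mathfrak b^{1/N})$ is lc at $x$. Suppose $\{x\}$ were not an lc centre. Then $(D_0,(\mathfrak b^k\mathfrak m_x)^{1/(kN)})$ would be lc at $x$ for large $k$. The ideal $\mathfrak b^k\mathfrak m_x$ is generated by monomials $z^b$ with $v(b)>kNv(a)$. By (Q4), a convex combination of the vectors $b/(kN)$ would lie in $\Pi$, contradicting the maximality of $v(a)$.

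Finally, let $D$ be $1/N$ times the divisor of a general linear combination of the three traces. Then $D\equiv\lambda L$. By Bertini's theorem on a log resolution, $(X,D_0+D)$ is lc at $x$ with $\{x\}$ as an lc centre. This proves (K), and Theorem A. ∎

## 5. Proof of Theorem C

Fix a nonempty finite family of boundaries $A_k$. Call an effective $\mathbb Q$-divisor $D$ *admissible* if no pair $(X,A_k+D)$ is klt at $x$ and at least one is lc at $x$. Call it *final* if, in addition, every pair that is lc at $x$ has $\{x\}$ as an lc centre.

**Lemma 2.** *If $D$ is final and $L-D$ is ample, then (K′) holds for this family.*

*Proof.* Let $H$ be a general hyperplane section through $x$. For small $\eta>0$, the class $L-D-\eta H$ is ample and no $A_k+D+\eta H$ is lc at $x$. Both properties persist if $D$ is replaced by $(1-\varepsilon)D$ with $\varepsilon$ small.

If $A_j+D$ is lc at $x$, then $A_j+(1-\varepsilon)D$ is klt near $x$. By Bertini, adding $\eta H$ keeps it klt on a punctured neighbourhood. So $(1-\varepsilon)D+\eta H$ works. ∎

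In case (c), the $A_k$ are totally ordered near $x$. Applying (K) to the smallest gives a final divisor, which proves (c).

Now assume (a) or (b), and fix $E$ as in (Q6). It suffices to find a final $D\equiv\lambda L$ with $\lambda<1$, since Lemma 2 then applies to $D+(1-\lambda)E$.

### Cutting down centres

For $\Delta\ge0$ lc at $x$, define the *deficit*
$$b(\Delta)=\sup\{\operatorname{mult}_xG:\ G\ge0,\ \Delta+G\text{ lc at }x\}.$$
It satisfies $0\le b(\Delta)\le n-\operatorname{mult}_x\Delta$.

**Lemma 3.** *Let $\Delta$ be lc but not klt at $x$, with minimal centre $W$, and put $m=\operatorname{mult}_xW$.*

1. *If $h\in\mathfrak m_x^k+I_W$, $c>0$, and $\Delta'=\Delta+c\operatorname{div}h$ is lc at $x$, then $b(\Delta')\le b(\Delta)-ck$.*
2. *If $W$ is a surface singular at $x$, then $m\le n-1$ and $m\,b(\Delta)\le2$.*

*Proof.* (1) Write $h=h_1+h_2$ with $h_1\in\mathfrak m_x^k$ and $h_2\in I_W$. If $\Delta'+G$ is lc, then by (Q4) so is some
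$$\Delta+G+c_1\operatorname{div}h_1+c_2\operatorname{div}h_2,\qquad c_1+c_2=c,$$
where a zero generator is omitted. Since $W$ is an lc centre, $c_2=0$. Hence $\operatorname{mult}_xG+ck\le b(\Delta)$.

(2) The singularity is rational by (Q5). Let $C$ be the fundamental cycle on its minimal resolution $\nu:\tilde W\to W$. By [A], the embedding dimension is $m+1$, so $m\le n-1$. Also by [A],
$$\mathfrak m_x\mathcal O_{\tilde W}=\mathcal O(-C),\qquad C^2=-m,\qquad K_{\tilde W}\cdot C=m-2.$$
Write $\nu^*K_W=K_{\tilde W}+\Theta$. If $\Delta+G$ is lc at $x$ and $\beta=\operatorname{mult}_xG$, then (Q5) gives $\Theta+\beta C\le C_{\rm red}\le C$. Intersecting with the $\nu$-nef divisor $-C$ gives $m-2+\beta m\le m$. ∎

**Lemma 4.** *Let $D_1\equiv tL$ be admissible and let $\delta>0$. There are admissible divisors $D_1\le\dots\le D_\ell$ and an index $j$ such that $D_\ell\equiv\lambda L$ is final, and the $A_j+D_i$ are lc at $x$ with strictly decreasing minimal centres $W_i$. Moreover,*
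$$n\lambda\le nt+b_1+R+\delta,\qquad R=\sum_{i<\ell}(b_i-b_{i+1})\big(m_i^{1/d_i}-1\big),\tag{4}$$
*where $b_i=b(A_j+D_i)$, $d_i=\dim W_i$ and $m_i=\operatorname{mult}_xW_i$.*

*Proof.* Suppose $D_i$ is not final. Among the minimal centres of those $A_k+D_i$ that are lc at $x$, choose $W$ of largest dimension $d>0$. Let $m=\operatorname{mult}_xW$.

Let $\theta<n\,m^{-1/d}$ be a positive rational number. For small $\varepsilon>0$, the class $L-\varepsilon E$ is ample and has degree greater than $m\theta^d$ on $W$. Riemann–Roch on $W$ and Serre vanishing give an effective $G\equiv L$ that does not contain $W$ and is locally $\frac1N\operatorname{div}h$ with $h\in\mathfrak m_x^{N\theta}+I_W$.

None of the other minimal centres contains $W$. By mixing in a small multiple of another divisor and decreasing $\theta$ slightly, we may also assume that $G$ contains all those other centres.

Let $c>0$ be the largest number for which some $A_k+D_i+cG$ is lc at $x$, and put $D_{i+1}=D_i+cG$. Any pair that remains lc had minimal centre $W$, and now has minimal centre inside $W\cap\operatorname{Supp}G$. By Lemma 3(1), its deficit has dropped by at least $c\theta$.

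The process stops after at most $n$ steps. Choose $j$ whose pair is lc at the end. Taking each $\theta$ close enough to its upper bound and summing gives (4). ∎

### The first divisor

Put $V_{N,k}=H^0(X,NL\otimes\mathfrak m_x^k)$. When this is nonzero, let $\varphi_{N,k}$ be the multiplicity at $x$ of its fixed divisor, and write $\mu=k/N$ and $\psi=\varphi_{N,k}/N$.

**Lemma 5.** *Let $\mu_1,\mu_2>0$ and $0\le\kappa<1$ satisfy $L^n>\mu_1^n$ and $(1-\kappa)L^n>\mu_2^n$. Then some nonzero $V_{N,k}$ has $\mu>\mu_1$ and $\mu-\kappa\psi>\mu_2$.*

*Proof.* Suppose not. Multiplying sections shows that $\varphi$ is subadditive in $(N,k)$. Hence no convex combination of the points $(\mu,\psi)$ satisfies both inequalities. By separation of convex sets, there is $s\in[0,1]$ such that all these points satisfy
$$\mu-s\kappa\psi\le c:=(1-s)\mu_1+s\mu_2.$$

Dividing by the equation of the fixed divisor embeds $V_{N,k}/V_{N,k+1}$ in the space of forms of degree $N(\mu-\psi)$ in $n$ variables. When the quotient is nonzero, $(\mu,\mu-\psi)$ lies in the triangle with vertices $(0,0)$, $(c,c)$ and $(c/(1-s\kappa),0)$. Let $u(\mu)$ be the height of this triangle above $\mu$. Summing over $k$ and letting $N\to\infty$ gives
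$$L^n\le n\int_0^{c/(1-s\kappa)} u(\mu)^{n-1}\,d\mu=\frac{c^n}{1-s\kappa}.$$
But $c^n\le(1-s)\mu_1^n+s\mu_2^n<(1-s\kappa)L^n$, a contradiction. ∎

Lemma 5 provides a nonzero $V_{N,k}$ with the following properties. For $n=4$ we use $4.7^4<512$ and $4^4<0.51\cdot512$.

| Dimension | Inequalities |
|---|---|
| $n\le2$ | $\mu>n$ |
| $n=3$ | $\mu>3$ and $\mu-\psi/2>2$ |
| $n=4$ | $\mu>4.7$ and $\mu-0.49\,\psi>4$ |

Let $G$ be $1/N$ times a general member of this system. Let $t$ be the largest of the lc thresholds at $x$ of $G$ with respect to the given boundaries. Then $D_1=tG$ is admissible.

Apply Lemma 4 and put $\alpha=\operatorname{mult}_xA_j$. We have
$$0\le b_1\le n-\alpha-t\mu.\tag{5}$$
In particular $t<1$. The moving part of a general member is reduced and shares no component with $B$ or with the fixed divisor. So if $W_1$ is a divisor, its coefficient one comes entirely from $A_j$ and the fixed divisor, and
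$$\alpha+t\psi\ge m_1.\tag{6}$$

### Conclusion

Put $S=nt+b_1+R$. We show that $S<n$, with a margin independent of $\delta$. Then (4) gives $\lambda<1$ for small $\delta$. One-dimensional minimal centres are smooth at $x$, so they contribute nothing to $R$.

**Case 1: $R=0$.** By (5), $S\le n-t(\mu-n)<n$. This covers $n\le2$, and every case in which $W_1$ is a point, a curve, or a surface smooth at $x$.

**Case 2: $n=3$ and $W_1$ is a singular surface.** Lemma 3 gives $m_1=2$, so $R\le b_1/2$. By (5) and (6),
$$S\le\tfrac92-\tfrac32\big(\alpha+t(\mu-2)\big)\le3-\tfrac32\,t\,(\mu-2-\psi/2)<3.$$

**Case 3: $n=4$ and $W_1$ is a singular surface.** By (5) and Lemma 3,
$$S\le4t+b_1\sqrt{m_1}\le\frac{4(4-b_1)}{4.7}+\sqrt{2b_1}\le\frac{16}{4.7}+\frac{4.7}{8}<4.$$

**Case 4: $n=4$ and $W_1$ is a divisor.** Here $b_1\le4-m_1$, so
$$R\le(4-m_1)\big(m_1^{1/3}-1\big)+b_2\big(\sqrt{m_2}-m_1^{1/3}\big),$$
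where the last term is present only if $W_2$ is a singular surface. In that event Lemma 3 gives either $m_2=2$ and $b_2\le1$, or $m_2=3$ and $b_2\le\frac23$.

If $m_1=1$, then $R\le\frac23(\sqrt3-1)<0.489$. If $m_1\ge2$, then $R\le0.52+0.32$. In either case $R\le0.489\,m_1$. By (5) and (6),
$$S\le4+R-\alpha-t(\mu-4)\le4+R-0.49(\alpha+t\psi)\le4-0.001\,m_1<4.$$

This proves Theorem C. Together with Theorem B, it proves Conjecture 1.4 of [K] for $n\le3$ and Conjecture 1.3 for $n=4$. ∎

## References

These are cited from memory.

* [A] M. Artin, *On isolated rational singularities of surfaces*, Amer. J. Math. 88 (1966).
* [FH] O. Fujino, K. Hashizume, *Adjunction and inversion of adjunction*, Nagoya Math. J. 249 (2023).
* [H] S. Helmke, *On Fujita's conjecture*, Duke Math. J. 88 (1997).
* [JM] S.-Y. Jow, E. Miller, *Multiplier ideals of sums via cellular resolutions*, Math. Res. Lett. 15 (2008).
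* [K] Y. Kawamata, *On a relative version of Fujita's freeness conjecture*, arXiv, November 2000.
* [K81] Y. Kawamata, *Characterization of abelian varieties*, Compositio Math. 43 (1981).
* [K97] Y. Kawamata, *On Fujita's freeness conjecture for 3-folds and 4-folds*, Math. Ann. 308 (1997).
* [K98] Y. Kawamata, *Subadjunction of log canonical divisors II*, Amer. J. Math. 120 (1998).
* [KMM] Y. Kawamata, K. Matsuda, K. Matsuki, *Introduction to the minimal model problem*, Adv. Stud. Pure Math. 10 (1987).
* [Ko86] J. Kollár, *Higher direct images of dualizing sheaves I, II*, Ann. of Math. 123 and 124 (1986).
* [Ko95] J. Kollár, *Shafarevich Maps and Automorphic Forms*, Princeton, 1995.
* [L] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.
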